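\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}
\title{Smooth plane quartics and the monodromy of their heptagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agostini, Plaumann, Sinn and Wesner showed that a general plane quartic is the adjoint curve of $864$ heptagons. We remove the genericity assumption: every smooth plane quartic is the adjoint of at most $864$ heptagons, and of exactly $864$ once multiplicities and explicitly described degenerations are counted. We also prove that the Galois group of the problem is $\fS_{24}\wr\mathrm{Sp}_6(\F_2)$, and that $840$ of the heptagons can be real. The proofs use closed walks in the Scorza correspondence, L\"uroth quartics, and hyperelliptic curves in characteristic three.
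\end{abstract}

\section{Introduction}

A heptagon in the complex projective plane is a cyclic sequence of seven lines, no three of them concurrent. Its non-consecutive sides meet in $14$ points, and these lie on a unique quartic, the \emph{adjoint} of the heptagon. Adjoints of polygons go back to Wachspress's barycentric coordinates, and they are the numerators of the canonical forms of positive geometry; see \cite{K}.

Heptagons and quartics both depend on $14$ parameters. Kohn et al.\ \cite{K} found numerically that a general quartic is the adjoint of $864$ heptagons, up to dihedral relabelling. Agostini, Plaumann, Sinn and Wesner \cite{APSW} proved this, with $24$ heptagons for each of the $36$ even theta characteristics. Following an idea of Mukai \cite{Muk}, they interpret heptagons as closed chains in the Scorza correspondence. For a special quartic their method controls only the isolated solutions. It leaves open the possibility of a porism, that is, of a smooth quartic with infinitely many heptagons. Such a porism does occur for the complete pentalaterals inscribed in a L\"uroth quartic.

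We prove that the count holds for \emph{every} smooth quartic. More precisely, the adjoint map extends to a finite flat morphism of degree $864$ onto the space of all smooth quartics. We describe the degenerate heptagons that have to be added, and we give an explicit equation for the multiple ones. In particular, no smooth quartic is the adjoint of more than $864$ heptagons. Degenerations cannot be ignored, since a smooth L\"uroth quartic is the adjoint of at most $840$ heptagons. We then show that the monodromy group of the $864$ heptagons is the full wreath product
\[ \fS_{24}\wr \mathrm{Sp}_6(\F_2)=\fS_{24}^{36}\rtimes \mathrm{Sp}_6(\F_2). \]
Thus the theta characteristics account for all the Galois-theoretic structure of the problem. Along the way we find real quartics with at least $840$ heptagons whose sides are real. These results are collected in Theorem~\ref{thm:main}. We do not decide whether every smooth quartic has at least one nondegenerate heptagon, nor whether all $864$ heptagons can be real.

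From \cite{APSW} we use the dictionary between heptagons and Scorza chains and a few auxiliary facts, but not the count itself. For the classical geometry of Scorza correspondences and L\"uroth quartics see \cite{DK,Dol,OS}. The use of transpositions to determine a Galois group follows Harris \cite{Har}.

Section~\ref{sec:cycles} compactifies the space of heptagons by non-backtracking closed walks and isolates three statements in Lemma~\ref{lem:three}. The first is proved in Sections~\ref{sec:finite} and~\ref{sec:special}, where we exclude porisms and compute the fibre over a L\"uroth quartic. The second, on the branch divisor, is proved in Section~\ref{sec:branch}. Section~\ref{sec:null} obtains the third by reduction modulo $3$.

\section{Heptagons and Scorza cycles}\label{sec:cycles}

We work over $\C$ unless stated otherwise. Let $\cQ\subset\P^{14}$ be the space of smooth quartics, and let $\cQ^+$ be the space of pairs $(C,\eta)$ with $C\in\cQ$ and $\eta$ an even theta characteristic. Such an $\eta$ is never effective. The variety $\cQ^+$ is irreducible and finite \'etale of degree $36$ over $\cQ$, with monodromy group $\mathrm{Sp}_6(\F_2)$ \cite{Dol,Har}.

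Let $\cU\subset(\P^{2\vee})^7$ be the open set of labelled heptagons $(L_k)_{k\in\Z/7}$ with smooth adjoint. It is nonempty by \cite[Theorem 5.1]{APSW}, and the dihedral group $D_7$ of order $14$ acts on it. We identify lines with linear forms and write brackets for determinants. The adjoint is then given by \cite[Example 5.3]{APSW}
\begin{equation}\label{eq:adj}
\sum_{k=1}^5[L_0L_kL_{k+1}]\prod_{j\ne0,k,k+1}L_j .
\end{equation}

\subsection{Walks and cycles}

Let $\cC\to T$ be a family of smooth curves of genus $3$ over a noetherian $\Z[\frac12]$-scheme, with a fibrewise non-effective theta characteristic $\eta$. As $\eta\boxtimes\eta$ has no cohomology on the fibres, $\eta\boxtimes\eta(\Delta)$ has a unique section restricting to $1$ on the diagonal $\Delta$. This is the \emph{Szeg\H{o} kernel}. By uniqueness it is skew-symmetric as a rational section of $\eta\boxtimes\eta$. Its zero divisor is the \emph{Scorza correspondence} $S\subset\cC\times_T\cC$, which is symmetric, disjoint from $\Delta$, and finite flat of degree $3$ over each factor. The fibre of $S$ over $x$ is the unique divisor $N(x)\in|\eta+x|$. We call its points the \emph{neighbours} of $x$, and we call the points of $S$ \emph{edges}.

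A \emph{walk} of length $n$ is a sequence $(x_0,\dots,x_n)$ with $x_1\le N(x_0)$ and $x_{i-1}+x_{i+1}\le N(x_i)$ for $0<i<n$. So a walk may turn back only to a multiple neighbour. An \emph{$n$-cycle} is a sequence $(x_i)_{i\in\Z/n}$ such that for all $i$
\[ N(x_i)=x_{i-1}+x_{i+1}+y_i \]
for some point $y_i$. We keep the notation $y_i$ throughout, and call $3$-cycles \emph{triangles}. Read as conditions on relative Cartier divisors, these definitions give proper $T$-schemes $W_n$ of walks and $Z_n$ of cycles. The map $W_{n+1}\to W_n$ is finite flat of degree $2$, with fibre $N(x_n)-x_{n-1}$. Hence $W_n$ is finite flat over $\cC$.

If $x_1$ is a simple point of $N(x_0)$ and each $x_{i+1}$ is a simple point of $N(x_i)-x_{i-1}$, then $x_0\colon W_n\to\cC$ is \'etale at the walk. A cycle with this property has a local \emph{return map} $x_0\mapsto x_n$. If the derivative of this map is not $1$, the cycle is a reduced isolated point of its fibre.

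\begin{lemma}\label{lem:flat}
For odd $n$, the scheme $Z_n$ is locally isomorphic to the zero scheme of one function on $W_{n+1}$. It is flat over $T$ at every point that is isolated in its fibre. The group $D_7$ acts freely on $Z_7$.
\end{lemma}
\begin{proof}
If the fibre of $S$ is singular at $(x,x')$, then $2x'\le N(x)$ and $2x\le N(x')$. If this held for all edges of a cycle, we would get $x_{i-1}=x_{i+1}$ for all $i$. As $n$ is odd, all $x_i$ would be equal, contradicting $S\cap\Delta=\emptyset$. After a rotation, $S$ is therefore smooth over $T$ at $(x_0,x_1)$. The condition $(x_0,x_1)=(x_n,x_{n+1})$, which defines $Z_n$ in $W_{n+1}$, is then one equation.

The fibres of $W_{n+1}$ are Cohen--Macaulay curves. At an isolated zero the equation is thus a nonzerodivisor on the fibre, which gives flatness. Finally, a cycle fixed by a nontrivial element of $D_7$ would have two equal consecutive points.
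\end{proof}

We write $X\to\cQ^+$ for the scheme $Z_7$ of the universal family, and $\Xb=X/D_7$.

\subsection{Cycles on a plane quartic}

Fix $(C,\eta)\in\cQ^+$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(1)] If $N(x)$ and $N(x')$ share a subdivisor of degree $2$, then $x=x'$.
\item[(2)] No line contains $N(x)$. For every edge $(x,x')$, the divisor $N(x)-x'+N(x')-x$ is cut out by a line $\ell(x,x')$.
\item[(3)] The curve $S$ is integral. In particular, $N(x)$ is reduced for all but finitely many $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $N(x)=A+z$ and $N(x')=A+z'$, then $x+z'\sim x'+z$. These divisors are equal because $C$ is not hyperelliptic, and $x\neq z$.

(2) We have $h^0(K_C-N(x))=h^0(\eta-x)=0$, and the second divisor lies in $|2\eta|$.

(3) Otherwise some component of $S$ is the graph of an automorphism $\sigma$ without fixed points. An involution of $C$ is linear, so it fixes a line pointwise and has fixed points on $C$. Hence $\sigma\ne\sigma^{-1}$. Removing the graphs of $\sigma$ and $\sigma^{-1}$ from $S$ leaves the graph of an involution without fixed points, a contradiction.
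\end{proof}

The \emph{sides} of a $7$-cycle are the lines $m_j=\ell(x_{j+3},x_{j-3})$, so that
\begin{equation}\label{eq:sides}
C.m_j=x_{j-2}+x_{j+2}+y_{j-3}+y_{j+3}.
\end{equation}
We order them by setting $L_k=m_{2k}$. Let $X^\circ\subset X$ be the open set where the $14$ points $x_i,y_i$ are distinct. There, by \eqref{eq:sides}, any two non-consecutive $L_k$ meet at a point of $C$ lying on no other side. So $(L_k)$ is a heptagon with adjoint $C$. Conversely, by \cite[Lemma 3.1]{APSW}, a heptagon in $\cU$ defines such a cycle via $x_i=m_{i-2}\cap m_{i+2}$. Thus $\cU\cong X^\circ_{\rm red}$; compare \cite[Proposition 3.2]{APSW}. We call the remaining points of $X$ \emph{degenerate heptagons}.

A $7$-cycle is \emph{folded} if $x_{i-1}=x_{i+1}$ for some $i$. A \emph{lasso} is a cycle which up to rotation has the form
\[ (a,q,p_1,p_2,p_3,p_1,q), \]
where $p_1$ is a simple point of $N(q)$ and $N(p_1)=q+p_2+p_3$ is reduced.

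\begin{lemma}\label{lem:types}
Let $(x_i)$ be a $7$-cycle.
\begin{enumerate}
\item[(1)] If it is unfolded, the only possible coincidences among the $14$ points are $y_i=x_{i\pm1}$ and $y_i=y_{i+1}$, and the seven sides are distinct.
\item[(2)] If $x_0=x_3$, then $x_4=x_6$. If $x_i=y_{i\pm3}$ for some $i$, then $(C,\eta)$ has a $5$-cycle.
\item[(3)] If $x_{-1}=x_1$ and $x_i\ne y_{i\pm3}$ for all $i$, then it is a lasso with $a=x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1), (2) Lemma~\ref{lem:basic}(1) gives the implications
\[ y_0=y_2\Rightarrow x_0=x_2,\qquad x_0=x_3\Rightarrow x_4=x_6,\qquad x_0=y_3\Rightarrow x_1=x_3. \]
In the last case $(x_3,x_4,x_5,x_6,x_0)$ is a $5$-cycle. If $x_0=y_2$, then $m_2=m_6$ by \eqref{eq:sides}, so $y_5\in\{x_1,y_3\}$. If $y_0=y_3$, then $m_0=m_3$, so $x_1=y_4$. Each of these five coincidences therefore forces a fold. Up to symmetry, they are all that we have to exclude.

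If an unfolded cycle has $m_0=m_j$, then one of the symbols $x_2,y_1,y_3$ appears in \eqref{eq:sides}, so $j\in\{0,4,5,6\}$. By reflection $j\in\{0,1,2,3\}$, hence $j=0$.

(3) We have $x_2+y_1=x_{-2}+y_{-1}$ and $x_2\ne y_{-1}$, so $x_2=x_{-2}\ne y_1$. Since $x_3\ne x_{-3}$, it follows that $x_3=y_{-2}$ and $x_{-3}=y_2$. These points differ from $x_1=x_{-1}$ by hypothesis, so $N(x_2)=x_1+x_3+x_{-3}$ is reduced. If $x_0=x_2$, the first step applied to this fold would give $x_{-1}=x_3$, which is false. Hence $x_2$ is simple in $N(x_1)$.
\end{proof}

Let $\cB\subset\cQ^+$ be the closed set over which $\Xb$ is not \'etale. The following lemma is the plan of the paper.

\begin{lemma}\label{lem:three}
Suppose that the following statements hold.
\begin{enumerate}
\item[$(*)$] The map $\Xb\to\cQ^+$ is finite flat of degree $24$, and $\cU/D_7$ is a dense open subscheme of $\Xb$.
\item[$(**)$] The set $\cB$ is an irreducible hypersurface, its meridians act as transpositions, and the monodromy group of $\Xb\to\cQ^+$ is $\fS_{24}$.
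\item[$({*}{*}{*})$] Some smooth quartic $C$ has exactly one $\eta$ with $(C,\eta)\in\cB$.
\end{enumerate}
Then $\Xb\to\cQ$ is finite flat of degree $864$, with monodromy group $\fS_{24}\wr\mathrm{Sp}_6(\F_2)$.
\end{lemma}
\begin{proof}
The first claim is clear. The monodromy group $G$ permutes $36$ blocks of size $24$ through $\mathrm{Sp}_6(\F_2)$, and the stabilizer of a block induces $\fS_{24}$ on it. The quartics with at least two preimages in $\cB$ form a closed set. By $({*}{*}{*})$, a general point of the image of $\cB$ has only one. A meridian at that point is a transposition in $G$. Its conjugates generate $\fS_{24}^{36}$.
\end{proof}

\section{Intersection numbers and finiteness}\label{sec:finite}

Fix $(C,\eta)\in\cQ^+$ and assume, for a contradiction, that $Z_7$ is infinite. Let $B$ be the normalization of the union of its one-dimensional components. This is a smooth projective curve, possibly disconnected, with a free action of $D_7$. The maps $x_i,y_i\colon B\to C$ are nonconstant on every component.

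\begin{lemma}\label{lem:numbers}
Every cycle in $B$ satisfies $x_i\ne y_{i\pm3}$ for all $i$. Some cycle in $B$ is folded, and all folded cycles in $B$ are lassos.
\end{lemma}
\begin{proof}
For maps $u,w\colon B\to C$ put $u\cdot w=\deg(u,w)^*\mathcal O(\Delta)$, so that $u\cdot u=-4\deg u$. Pulling back $\mathcal O(S)=\eta\boxtimes\eta(\Delta)$ along $(u,x_i)$ gives
\begin{equation}\label{eq:int}
u\cdot x_{i-1}+u\cdot x_{i+1}+u\cdot y_i=2\deg u+2\deg x_i+u\cdot x_i .
\end{equation}
Let $d=\sum\deg x_i$. Taking $u$ constant shows that $\sum\deg y_i=d$. Put $a_k=\sum_i x_i\cdot x_{i+k}$ and $b_k=\sum_i y_i\cdot x_{i+k}$. Then $a_k=a_{-k}$, $a_0=-4d$ and $a_1=b_0=0$. Summing \eqref{eq:int} over $i$, first with $u=x_{i+k}$ and then with $u=y_i$, we get
\[ a_{k-1}+a_{k+1}+b_k=4d+a_k,\qquad b_1+b_{-1}=8d. \]
The cases $k=\pm1$ give $a_2=4d>0$, so there is a folded cycle. As $a_4=a_3$, the cases $k=\pm3$ give $b_{\pm3}=0$.

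By Lemma~\ref{lem:basic}(3), only finitely many cycles are folded. By Lemma~\ref{lem:types}(1), the maps $x_i$ and $y_{i\pm3}$ thus agree at only finitely many points. Since $b_{\pm3}=0$, they agree nowhere. The last claim is Lemma~\ref{lem:types}(3).
\end{proof}

\begin{lemma}\label{lem:dichotomy}
The curve $B$ is the normalization of $W_2$ or of $W_3$, via consecutive points of the cycles.
\end{lemma}
\begin{proof}
The fibres of $W_2\to S$, $(x_{-1},x_0,x_1)\mapsto(x_0,y_0)$, are the orbits under reversal of walks. As $S$ is irreducible, reversal acts transitively on the components of $W_2$. So $B\to W_2$ has the same degree over every component. Moreover, by Lemma~\ref{lem:numbers}, every component contains a walk with equal endpoints. Since $W_3\to W_2$ has degree $2$, it remains to show that $B\to W_3$ is generically injective.

Let $(x_i)$ and $(x_i')$ be two nonconstant families of cycles in $B$, over the same complete irreducible curve, with $x_i=x_i'$ for $0\le i\le3$. Then $x_4'=x_4$ or $x_4'=y_3$ identically. At some point of the curve we have $x_1=x_3$. There the primed cycle is a lasso, so $x_4'=x_0\ne y_3$. Hence $x_4'=x_4$ identically. Repeating the argument, we see that the two families coincide.
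\end{proof}

These two cases mirror the two kinds of symmetric cubic graphs of girth seven, namely the graphs of maps of type $\{7,3\}$ and the Coxeter graph \cite{CN}. We will not need that classification.

\begin{proposition}\label{prop:finite}
Every $(C,\eta)\in\cQ^+$ has only finitely many $7$-cycles.
\end{proposition}
\begin{proof}
\emph{Case 1: $B$ is the normalization of $W_2$.} Then $\fS_3$ acts on $B$ by permuting $x_{-1},x_1,y_0$, with quotient $C$. Let $\tau$ be the transposition of $x_{-1}$ and $y_0$. Let $\rho,\sigma\in D_7$ be the reflections with $x_i\circ\rho=x_{-i}$ and $x_i\circ\sigma=x_{1-i}$. Then $\rho$ is also the transposition of $x_{-1}$ and $x_1$. Furthermore, $\sigma$ commutes with $\tau$, since $\tau$ is the deck transformation of the double cover $(x_0,x_1)\colon B\to S$. So $\sigma\tau$, $\tau\rho$ and their product $\sigma\rho$ have orders $2$, $3$ and $7$.

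The element $\sigma\tau$ has no fixed point, because it exchanges $x_0$ and $x_1$. We also have
\[ y_1=y_0\circ\sigma=x_{-1}\circ\tau\sigma=x_{-1}\circ\sigma\tau=x_2\circ\tau, \qquad\text{so}\qquad y_{-1}=x_2\circ\tau\rho . \]
By Lemma~\ref{lem:numbers}, $\tau\rho$ has no fixed point. Neither has $\rho$, so $\fS_3$ acts freely. As $B$ has at most two components, a component $B_0$ is \'etale of degree $3$ or $6$ over $C$. Its genus satisfies $2g-2\in\{12,24\}$.

The group $\langle\sigma\tau,\tau\rho\rangle$ is a quotient of the $(2,3,7)$ triangle group. It is therefore perfect and preserves $B_0$. Its image $\Gamma$ in $\operatorname{Aut}(B_0)$ is nontrivial, and has order at most $84\cdot12=1008$ by the Hurwitz bound. The only nontrivial quotients of the triangle group of order less than $1092$ are $\mathrm{PSL}_2(\F_7)$ and $\mathrm{PSL}_2(\F_8)$ \cite{Con}. In both groups, all subgroups of order $2$ are conjugate, and so are all subgroups of order $3$. Hence every nontrivial stabilizer in $\Gamma$ has order $7$. If $B_0/\Gamma$ has genus $h$ and there are $k$ branch points, then
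\[ 2g-2=\tfrac27|\Gamma|\,(7h-7+3k). \]
This is divisible by $48$, a contradiction.

\emph{Case 2: $B$ is the normalization of $W_3$.} Now every walk of length $3$ extends to a cycle in $B$. We draw two consequences.

(a) Suppose $2q\le N(a)$, and write $N(q)=a+p+p'$. The walks $(q,a,q,p)$ and $(q,a,q,p')$ extend to lassos. So $N(q)$ is reduced, and each of $p,p'$ lies on a triangle not containing $q$. Moreover, $N(a)=3q$. Otherwise $W_3$ would be \'etale over $C$, hence smooth, at $(q,a,q,p)$. But the lasso and its reverse give two points of $B$ over this walk.

(b) Let $(p_1,p_2,p_3)$ be a triangle, and let $q_i$ be the third neighbour of $p_i$. By Lemma~\ref{lem:types}(2), the walk $(p_1,p_2,p_3,p_1)$ extends to a lasso $(a,q_1,p_1,p_2,p_3,p_1,q_1)$. So $N(p_1)$ is reduced and $q_1$ is a point $q$ as in (a). Also, $p_1$ lies on no second triangle. Otherwise $q_1$ would be a neighbour of $p_2$, say, and Lemma~\ref{lem:basic}(1) would give $q_1=p_3$.

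Triangles exist because lassos do. In the notation of (b), extend the walk $(q_1,p_1,p_2,q_2)$ to a cycle $(x_0,\dots,x_6)$ in $B$. By (b), the only edges of a lasso that lie on a triangle are the three consecutive edges of its own triangle. In our cycle, the triangle through $x_1,x_2$ contains neither $x_0$ nor $x_3$. So the cycle is not a lasso, and hence it is unfolded. By (a), all $N(x_i)$ are then reduced.

Applying (a) to $q_2$ and $q_1$, we see that $x_4$ lies on a triangle not containing $x_3$, and $x_6$ on a triangle not containing $x_0$. Both triangles contain $x_5$, so they coincide. Thus $x_4$ is a neighbour of $x_6$, which means $x_4=x_0$ or $x_4=y_6$. This contradicts Lemma~\ref{lem:types}(1).
\end{proof}

\section{Hyperelliptic curves and L\"uroth quartics}\label{sec:special}

\subsection{Hyperelliptic curves}

\begin{lemma}\label{lem:hyp}
Let $C$ be a hyperelliptic curve of genus $3$ over an algebraically closed field of characteristic $\ne2$, and let $\eta$ be one of its $35$ non-effective theta characteristics. Then there is no $5$-cycle, $Z_7$ is finite and reduced, and all $7$-cycles consist of Weierstrass points.
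\end{lemma}
\begin{proof}
We can write $C$ as $w^2=f(t)g(t)$, with quartics $f,g$, in such a way that $\eta+g^1_2$ is the class of the fibres of $\psi=w/g$. The hyperelliptic involution $\iota$ changes the sign of $\psi$, so
\[ N(x)=\psi^*(-\psi(x))-\iota x . \]
A cycle of odd length therefore lies in $\psi^{-1}(0)$ or $\psi^{-1}(\infty)$. Each of these fibres consists of four Weierstrass points forming a complete graph. This graph has no closed non-backtracking walk of length $5$. The return map of a $7$-cycle is multiplication by $-1$ in the local coordinate $\psi^{\pm1}$.
\end{proof}

\subsection{L\"uroth quartics}

We recall Darboux's construction. The choice of a smooth conic identifies $\P^2$ with $\operatorname{Sym}^2\P^1$, and the tangents to the conic become the lines $\ell_t=t+\P^1$. A map $\varphi=F/G\colon\P^1\to\P^1$ of degree $5$ defines the quartic
\[ C_\varphi=\Big\{s+t\ :\ \frac{F(s)G(t)-F(t)G(s)}{s-t}=0\Big\}. \]
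In local coordinates one sees that $C_\varphi$ is smooth if every fibre of $\varphi$ contains at most one ramification point, of index at most $3$. We call $\varphi$ \emph{simple} if it has eight distinct branch points.

For a fibre $t_1+\dots+t_5$ of $\varphi$, write $ij$ for the point $t_i+t_j$ of $C_\varphi$. The line $\ell_{t_i}$ cuts out $\sum_{j\ne i}ij$. Hence $\eta_\varphi=\sum_{i<j}ij-2K_{C_\varphi}$ is a theta characteristic, equivalent to $34+35+45-12$. It is non-effective, because for a general fibre the points $34,35,45$ are not collinear and differ from $12$. So in every fibre
\begin{equation}\label{eq:petersen}
N(12)=34+35+45,
\end{equation}
and similarly for the other pairs. This is the adjacency rule of the Petersen graph.

Let $\cL\subset\cQ^+$ be the closure of the set of pairs $(C_\varphi,\eta_\varphi)$, for all conics and all simple $\varphi$. It is irreducible of dimension at most $5+8=13$. Its image in $\cQ$ is the locus of smooth L\"uroth quartics.

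\begin{lemma}\label{lem:five}
If $(C,\eta)\in\cQ^+$ has a $5$-cycle, then it lies in $\cL$.
\end{lemma}
\begin{proof}
Call a $5$-cycle good if its ten points $x_i,y_i$ are distinct. By Lemma~\ref{lem:basic}(1), a cycle that is not good contains a point with nonreduced $N(x_i)$ or a vertex of a triangle. There are finitely many triangles \cite[Lemma 4.7(1)]{APSW}, so each $(C,\eta)$ has finitely many such cycles. By Lemma~\ref{lem:hyp} and properness, a general $(C,\eta)$ has no $5$-cycle at all. So the cycles that are not good form a set of dimension at most $13$. By Lemma~\ref{lem:flat}, every component of the universal $Z_5$ has dimension at least $14$. It thus suffices to treat good cycles.

For a good cycle, the lines $\ell(x_i,x_{i+1})$ cut out $x_{i-1}+y_i+y_{i+1}+x_{i+2}$. They form a complete pentalateral whose vertices are the ten points. These lines are tangent to a smooth conic, at the roots of some quintic $F$. The quartics through the ten points form a $\P^4$, which is filled by the curves $C_{F/G}$ and their limits as $G$ varies modulo $F$. Finally, $N(x_0)$ is given by \eqref{eq:petersen}. So $(C,\eta)\in\cL$.
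\end{proof}

\begin{lemma}\label{lem:luroth}
For simple $\varphi$, the scheme $Z_7$ of $(C_\varphi,\eta_\varphi)$ consists of $336$ reduced points, all folded. Their $24$ dihedral orbits correspond to the pairs $(r,t)$, where $r$ is a ramification point of $\varphi$ and $t\ne r$ lies in the same fibre.
\end{lemma}
\begin{proof}
By \eqref{eq:petersen}, every cycle comes from a single fibre of $\varphi$. The Petersen graph has girth $5$ and no circuit of length $7$, so this fibre is ramified, say $t_1=t_2=r$. For $\{k,l,m\}=\{3,4,5\}$, put $a=12$, $p_k=1k=2k$ and $q_k=lm$. Then
\[ N(a)=q_3+q_4+q_5,\qquad N(q_k)=a+2p_k,\qquad N(p_k)=q_k+p_l+p_m. \]
A cycle through $a$ would have the form $(a,q_k,p_k,*,*,p_l,q_l)$, with a walk of length $3$ from $p_k$ to $p_l$ inside the triangle $(p_3,p_4,p_5)$. This is impossible.

Any other cycle is a closed path of length $7-2j$ on the triangle, together with $j$ detours $(p_k,q_k,p_k)$, no two of them consecutive. The path changes direction only at detours, and does so an even number of times. This excludes $j=0$ and $j=1$, and $j=3$ is clearly impossible. So the cycle goes once around the triangle, with detours at two vertices. We label it by $(r,t_k)$, where $p_k$ is the third vertex.

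To prove reducedness, parametrize the nearby fibres by $t_1=z$, $t_2=-z$, for a suitable local coordinate $z$. The walks near the cycle labelled $(r,t_3)$ are $(13,24,35,14,25,34,15,23)$. So the return map is $z\mapsto-z$.
\end{proof}

\begin{corollary}\label{cor:star}
Statement $(*)$ holds, and $\Xb$ is integral and Cohen--Macaulay. No pair in $\cL$ arises from a heptagon.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:finite} and Lemma~\ref{lem:flat}, the map $\Xb\to\cQ^+$ is finite and flat, so $\Xb$ is Cohen--Macaulay. By Lemma~\ref{lem:luroth}, the map has degree $24$ and is generically \'etale, so $\Xb$ is reduced.

The triples $(\varphi,r,t)$ form an irreducible family: one chooses a quintic divisible by $(z-r)^2(z-t)$ and a pencil containing it. For simple $\varphi$, the scheme $\Xb$ is smooth along this family. Every component of $\Xb$ surjects onto $\cQ^+$, and so meets the family. Hence $\Xb$ is irreducible and $\cU/D_7$ is dense.

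By flatness, the image of $\cU$ in $\cQ^+$ is open. It misses a dense subset of $\cL$, so it misses $\cL$.
\end{proof}

\begin{corollary}\label{cor:real}
There are real quartics with $864$ distinct heptagons, at least $840$ of which have seven real sides.
\end{corollary}
\begin{proof}
Take a real hyperelliptic curve of genus $3$ with eight real Weierstrass points. By Lemmas~\ref{lem:hyp} and~\ref{lem:flat}, the $7$-cycles of its $35$ non-effective theta characteristics are real, and $Z_7$ is \'etale at them in any deformation. So they stay real under a small real deformation. A general such deformation is a plane quartic with $864$ distinct heptagons, and $35\cdot24$ of these come from the real cycles.
\end{proof}

\section{The branch divisor}\label{sec:branch}

\subsection{Ramification of the adjoint map}

Consider the two products
\[ F_1=\prod_{k\in\Z/7}[L_kL_{k+1}L_{k+3}],\qquad F_2=\prod_{k\in\Z/7}[L_kL_{k+2}L_{k+3}]. \]
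Substituting $L_k=m_{2k}$ gives the same expressions in the $m_j$.

\begin{proposition}\label{prop:ram}
An unfolded cycle at which $X\to\cQ^+$ is not \'etale satisfies $F_1=F_2$. On $\cU$ the converse holds. The polynomial $F_1-F_2$ is irreducible.
\end{proposition}
\begin{proof}
Near an unfolded cycle, $Z_7\subset C^7$ is defined by the seven equations $(x_i,x_{i+1})\in S$. Their Jacobian determinant is a sum of two products. One vanishes exactly when some $y_i=x_{i+1}$, and the other exactly when some $y_i=x_{i-1}$. If the determinant and one of the products vanish, then both kinds of coincidence occur. Now $y_0=x_1$ forces $[m_3m_4m_6]=0$, and $y_0=x_{-1}$ forces $[m_1m_3m_4]=0$. So in this case $F_1=F_2=0$.

It remains to treat the case where all $N(x_i)$ are reduced. Then the cycle is a reduced point if and only if the derivative $\mu$ of its return map is not $1$. The differential of the Abel--Jacobi map identifies $T_xC$ with the line in $H^0(K_C)^\vee$ representing $x\in\P^2$. Choose representatives and write
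\[ \hat x_i=\alpha_i\hat x_{i-1}+\beta_i\hat x_{i+1}+\gamma_i\hat y_i, \]
which is possible in a unique way by Lemma~\ref{lem:basic}(2). Since the class of $N(x)-x$ is constant, the branch of $S$ from $x_i$ to $x_{i+1}$ maps the tangent vector $\hat x_i$ to $\beta_i\hat x_{i+1}$. So $\mu=\prod\beta_i$. The form $m_{i-3}$ vanishes at $x_{i-1}$ and $y_i$. With the cross products $\hat x_i=m_{i-2}\times m_{i+2}$ we obtain
\[ \mu=\prod_i\frac{m_{i-3}(\hat x_i)}{m_{i-3}(\hat x_{i+1})}=\prod_j\frac{[m_jm_{j+1}m_{j+5}]}{[m_jm_{j+2}m_{j+6}]}=\frac{F_2}{F_1}. \]

The polynomial $F_1-F_2$ is nonzero, of degree $3$ in each $L_k$. Its irreducible factors are multihomogeneous $\mathrm{SL}_3$-invariants, so their total degrees are divisible by $3$. The rotations in $\Z/7$ permute these factors. A fixed factor has multidegree $(e,\dots,e)$ with $3\mid 7e$, so it is the whole polynomial. If no factor is fixed, there are seven factors of total degree $3$, and these are brackets. But $F_1=F_2$ holds for the regular heptagon, where no bracket vanishes.
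\end{proof}

\begin{lemma}\label{lem:lasso}
The lassos at which $X\to\cQ^+$ is not \'etale form a set of dimension at most $12$.
\end{lemma}
\begin{proof}
Let $(a,q,p_1,p_2,p_3,p_1,q)$ be a lasso. Let $q_i$ be the third neighbour of $p_i$ for the triangle $(p_1,p_2,p_3)$, so that $q=q_1$. The $q_i$ are distinct by Lemma~\ref{lem:basic}(1). For $\{i,j,k\}=\{1,2,3\}$, the line $\ell(p_j,p_k)$ cuts out $2p_i+q_j+q_k$. These three lines form one of Mukai's biscribed triangles, and we take them as coordinate lines $z_i=0$. Then $C$ has an equation
\[ f=z_1z_2z_3\,c+b_1^2z_2z_3+b_2^2z_1z_3+b_3^2z_1z_2, \]
where $c$ is a linear form and $b_i$ is a linear form in $z_j,z_k$ vanishing at $p_i$.

Write $N(q)=p_1+a+o$ and $N(a)=2q+y$. The line $\ell(q,p_1)$ cuts out $a+o+p_2+p_3$, and $\ell(a,q)$ cuts out $q+y+p_1+o$. These lines are distinct by Lemma~\ref{lem:basic}(2), so
\[ o=\overline{p_2p_3}\cap\overline{qp_1}. \]
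The point $o$ lies on no coordinate line. Indeed, $z_1(o)=0$ would give $o=p_1$, but $p_1$ is simple in $N(q)$. Next, $z_2(o)=0$ would give $o=p_2$, and then $q=p_3$ by Lemma~\ref{lem:basic}(1). The case of $z_3$ is symmetric.

So $f(o)=0$ is a nontrivial affine-linear condition on $c$. The triangle and $f$ determine $\eta$ and the lasso. Hence the lassos inject into an irreducible variety of such data, of dimension $6+8-1=13$. Each of the following conditions holds on a dense open subset of this variety:
\begin{itemize}
\item $\overline{p_2p_3}$ is not tangent to $C$ at $o$, as one sees by varying $c$;
\item $\overline{qp_1}$ is not tangent to $C$ at $q$, as one sees by rescaling $b_2$;
\item no $p_i$ is a coordinate point, and $\nu=\prod_{i\in\Z/3}z_{i-1}(p_i)/z_{i+1}(p_i)$ differs from $-1$.
\end{itemize}
For a lasso satisfying them, $N(q)$ and the $N(p_i)$ are reduced, and $y\ne q$. The computation in Proposition~\ref{prop:ram} shows that the return map of the triangle has derivative $\nu$. In the return map of the lasso at $q$, the turn $(q,a,q)$ contributes $-1$, and the two passages between $q$ and $p_1$ cancel. So its derivative is $-\nu\ne1$.
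\end{proof}

\begin{corollary}\label{cor:normal}
The variety $\Xb$ is normal, and $\cB$ is empty or an irreducible hypersurface.
\end{corollary}
\begin{proof}
An unfolded cycle is determined by its sides. Indeed, the sides are distinct, so they determine the $x_i$ and $y_i$. They are not all concurrent, so after a rotation $[L_0L_1L_2]\ne0$. Then \eqref{eq:adj} is nonzero on $L_1$. As $\cU$ is dense in $X$, it is an equation of $C$.

Let $E\subset X$ be a prime divisor along which $X\to\cQ^+$ is not \'etale. Its image has dimension $13$, so by Lemma~\ref{lem:luroth} it is not contained in $\cL$. By Lemmas~\ref{lem:types}, \ref{lem:five} and~\ref{lem:lasso}, a general point of $E$ is unfolded. The sides therefore map $E$ dominantly to the irreducible hypersurface $F_1=F_2$. Hence $E$ is the closure of $\{F_1=F_2\}\subset\cU$.

Thus there is at most one such $E$, and $X$ is smooth in codimension one. Being Cohen--Macaulay, $X$ and $\Xb$ are normal. Finally, $\cB$ is the support of the discriminant divisor of the finite flat map $\Xb\to\cQ^+$, so each of its components is the image of such an $E$.
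\end{proof}

\subsection{The monodromy for one theta characteristic}

\begin{proposition}\label{prop:S24}
Statement $(**)$ holds.
\end{proposition}
\begin{proof}
By the Riemann existence theorem, there is a family of maps $\varphi_\varepsilon$ of degree $5$, over a small disc, which has the form $z^3-3\varepsilon z$ in local coordinates near one point and has six further simple branch points that stay apart. All curves $C_{\varphi_\varepsilon}$ are smooth. Let $Y$ be the pullback of $\Xb$ to the disc. It is flat and generically \'etale over the disc, hence reduced. The six further branch points give $18$ disjoint sections of $Y$.

To describe the rest, put $\varepsilon=\delta^2$ and take the fibre with $t_1=t_2=\delta$ and $t_3=-2\delta$. In the notation of Lemma~\ref{lem:luroth}, it carries the cycles
\begin{align*}
\gamma_3(\delta)&=(p_3,p_4,q_4,p_4,p_5,q_5,p_5),\\
\gamma_4(\delta)&=(p_3,q_3,p_3,p_4,p_5,q_5,p_5),\\
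\gamma_5(\delta)&=(p_3,q_3,p_3,p_4,q_4,p_4,p_5).
\end{align*}
At $\delta=0$ we have $q_5=p_4$ and $q_4=p_5$. So $\gamma_4(0)=\gamma_5(0)$, while $\gamma_3(0)$ lies in a different dihedral orbit. Near $p_4$ and $p_5$, the $z$-coordinate of the summand close to $0$ is a local coordinate on the quartic. The last four entries of $\gamma_4$ and $\gamma_5$ have coordinates
\[ (\delta,\delta,-2\delta,\delta)\qquad\text{and}\qquad(\delta,-2\delta,\delta,\delta), \]
and the last entry of $\gamma_3$ has coordinate $\delta$. So the $\gamma_k$ are three smooth branches of $Y$, each of degree $2$ over the disc, and $\gamma_4,\gamma_5$ form an ordinary node. The central fibre has $20$ points. The discriminant of $Y$ vanishes to order $5$, since the normalization contributes $3$ and the node contributes $2$.

By Corollary~\ref{cor:normal}, the discriminant of $\Xb\to\cQ^+$ is $e\,\cB$, where $24-e$ is the number of points over a general point of $\cB$. The computation shows that $e$ divides $5$. The number of points in the fibres of a finite flat map is lower semicontinuous, so $e\le4$. Hence $e=1$, and meridians act as transpositions.

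Call two points of an \'etale fibre equivalent if they are equal or their transposition lies in the monodromy group. This is an equivalence relation, and it is preserved by transport along paths. Since $\Xb$ is normal, it is analytically irreducible at $\gamma_4(0)$. The local monodromy is therefore transitive on the four sheets that meet there. It is generated by meridians, so these four sheets are equivalent. Among their labels $(r,t)$ there are two with the same $r$, and two with different $r$.

The data $(\varphi,r,t,t')$ form an irreducible family, given by the pencils containing a quintic divisible by $(z-r)^2(z-t)(z-t')$. So do the data $(\varphi,r,r')$, given by the pencils spanned by quintics divisible by $(z-r)^2$ and $(z-r')^2$. The first fact shows that all labels with the same $r$ are equivalent. The second then shows that all $24$ labels are equivalent. So the monodromy group is $\fS_{24}$.
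\end{proof}

\section{The vanishing theta characteristic}\label{sec:null}

It remains to separate the $36$ theta characteristics. Near a hyperelliptic curve, $35$ of them have no ramification by Lemma~\ref{lem:hyp}. We show that the last one must have some, provided that the hyperelliptic curve is taken in characteristic $3$.

Fix a hyperelliptic curve of genus $3$ over $\overline{\F}_3$, and let $O$ be the ring of Witt vectors of $\overline{\F}_3$. Let $\cC\to T=\operatorname{Spec}O[[u,u_1,\dots,u_5]]$ be its universal deformation. The subscheme over which the hyperelliptic involution lifts is a divisor, formally smooth over $O$, and we choose $u$ to be its equation. All even theta characteristics extend over $T$. Let $\eta_0$ be the one extending the $g^1_2$. It is non-effective where $u\ne0$. Let $K$ be the function field of $T$.

The next proof begins by computing the limit of the Scorza correspondence along $u=0$. This limit is due to Grushevsky and Salvati Manni \cite{GSM}; see also \cite{FI}.

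\begin{lemma}\label{lem:cube}
If $(\cC,\eta_0)$ has a $7$-cycle defined over $K(u^{1/n})$, then $3$ divides $n$.
\end{lemma}
\begin{proof}
Pass to the completed strict henselization $\kappa[[u]]$ of $T$ at the generic point of $\{u=0\}$. Here $\kappa$ is algebraically closed of characteristic $0$. Write the special fibre as $w^2=f(t)$ with $\deg f=8$, and let $\iota$ be its involution. On it, $H^0(\eta_0)$ has a basis $e,te$ with $e^2=dt/w$.

Let $s$ be $u^k$ times the Szeg\H{o} kernel, with $k$ chosen so that $s$ is a regular section of $\eta_0\boxtimes\eta_0(\Delta)$ which is nonzero modulo $u$. Its value on $\Delta$ is $u^k$. On the special fibre, $x$ is a base point of $|\eta_0+x|$, so $k\ge1$. Thus $s$ reduces to a skew-symmetric section of $\eta_0\boxtimes\eta_0$. Up to a nonzero constant,
\[ s\equiv(t-t')\,e\boxtimes e \pmod u. \]
If $k\ge2$, then $s$ is a section of $\eta_0\boxtimes\eta_0$ modulo $u^2$. Fixing the second point in two ways, we would lift the pencil $|\eta_0|$ modulo $u^2$, and with it the involution. This contradicts the choice of $u$, so $k=1$.

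The reduction of $S$ is the sum of $2\Delta$ and the graph of $\iota$. So all points $x_i$ of our cycle reduce to $P$ or $\iota P$ for a single point $P$, and we may assume $t(P)=0$. Suppose that $3\nmid n$. We will attach a sign to each $x_i$ and find elements $\lambda_i$ with $\sum\lambda_i=0$, such that $\lambda_i$ reduces to $0$ if the sign changes from $x_i$ to $x_{i+1}$, and to a fourth root of unity otherwise. The number of sign changes is even. So an odd number of fourth roots of unity will sum to zero in $\kappa$, which is impossible.

\emph{Case $P\ne\iota P$.} The sign records whether $x_i$ reduces to $P$ or to $\iota P$. Lift $t$ and $e$ to formal neighbourhoods of these two points. An edge between the two neighbourhoods satisfies $t\equiv t'\pmod u$. Inside either neighbourhood, $S$ has an equation $(t-t')^2=u\,h(t,t')$. Restricting $s$ to $\Delta$ shows that $h(t,t)$ reduces to $c\,dt/e^2=c\,w$, with the same $c\in\kappa^*$ at $P$ and at $\iota P$. Since $w(\iota P)=-w(P)$, we can take
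\[ \lambda_i=\frac{t(x_{i+1})-t(x_i)}{\sqrt{c\,w(P)\,u}} . \]

\emph{Case $P=\iota P$.} Choose a formal coordinate $z$ at $P$ with $z^2=t$ on the special fibre. Then $S$ has an equation
\[ (z-z')^2(z+z')=u\,h(z,z'), \]
where $h$ is a unit because $k=1$. Normalize the valuation by $v(u)=1$, and let $c$ be one of the $z(x_i)$ of least valuation. The equation gives $3v(c)\le1$. Since $v(c)\in\frac1n\Z$, the inequality is strict. The elements $\zeta_i=z(x_i)/c$ therefore all reduce to $\pm1$, and this is the sign of $x_i$. Finally,
\[ (\zeta_{i+1}^2-\zeta_i^2)^2=uc^{-3}\,(\zeta_i+\zeta_{i+1})\,h(c\zeta_i,c\zeta_{i+1}), \]
so we can take $\lambda_i=(\zeta_{i+1}^2-\zeta_i^2)/\sqrt{2uc^{-3}h(0,0)}$.
\end{proof}

We use Abhyankar's lemma in the following form \cite[Exp.~XIII, 5.3]{SGA}. Let $T$ be a strictly henselian regular local scheme of residue characteristic $p$, and let $\{u=0\}$ be a regular divisor. Then every finite \'etale cover of $T[1/u]$ that is tame along $\{u=0\}$ splits after adjoining $u^{1/n}$, for some $n$ prime to $p$.

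\begin{proposition}\label{prop:separate}
Statement $({*}{*}{*})$ holds.
\end{proposition}
\begin{proof}
For the $35$ even theta characteristics other than $\eta_0$, the scheme $Z_7$ is finite \'etale over $T$, by Lemmas~\ref{lem:hyp} and~\ref{lem:flat}. Let $Z\to T[1/u]$ be the scheme of $7$-cycles of $\eta_0$. The fibres of $\cC$ over $T[1/3u]$ are smooth quartics in characteristic $0$, so $Z$ is finite flat of degree $336$ there. It suffices to show that $Z$ is not \'etale over some point of $T[1/3u]$. The corresponding quartic descends to a finitely generated field, which embeds into $\C$.

Suppose that $Z$ is \'etale over $T[1/3u]$. The moduli space of even spin curves of genus $3$ is irreducible in characteristic $3$, by the irreducibility of the moduli of curves with level structure \cite[\S5]{DM}. On its non-effective locus, the condition that $Z_7$ be finite and reduced is open by Lemma~\ref{lem:flat}, and it holds somewhere by Lemma~\ref{lem:hyp}. By versality, $Z$ is thus also finite \'etale at the generic point of $\{3=0\}\subset T$.

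So $Z$ is finite \'etale over $T[1/u]$ outside codimension two. By purity of the branch locus, its generic fibre extends to a finite \'etale cover of $T[1/u]$. This cover is tame along $\{u=0\}$, whose generic point has characteristic $0$. By Abhyankar's lemma it splits over $K(u^{1/n})$ for some $n$ prime to $3$. This contradicts Lemma~\ref{lem:cube}.
\end{proof}

We can now state the main result in full.

\begin{theorem}\label{thm:main}
The adjoint map $\cU/D_7\to\cQ$ extends to a finite flat morphism $\Xb\to\cQ$ of degree $864$, where $\Xb$ is a normal variety containing $\cU/D_7$ as a dense open subset. Moreover:
\begin{enumerate}
\item[(1)] Every smooth plane quartic is the adjoint of at most $864$ heptagons, at most $24$ for each even theta characteristic. Both numbers are exact if multiplicities and degenerate heptagons are counted. A heptagon has multiplicity one if and only if
\[ \prod_{k\in\Z/7}[L_kL_{k+1}L_{k+3}]\ne\prod_{k\in\Z/7}[L_kL_{k+2}L_{k+3}]. \]
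\item[(2)] Over a quartic that is not L\"uroth, a degenerate heptagon is either a lasso or has seven distinct sides, three of which are concurrent. A smooth L\"uroth quartic is the adjoint of at most $840$ heptagons.
\item[(3)] The monodromy group of the $864$ heptagons of a general quartic is $\fS_{24}\wr\mathrm{Sp}_6(\F_2)$, where $\mathrm{Sp}_6(\F_2)$ acts on the $36$ even theta characteristics.
\item[(4)] For some real quartics, at least $840$ of the $864$ heptagons have real sides.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypotheses of Lemma~\ref{lem:three} hold by Corollary~\ref{cor:star} and Propositions~\ref{prop:S24} and~\ref{prop:separate}. Together with Corollary~\ref{cor:normal}, this gives the first assertion and (3). Part (1) follows from $(*)$ and Proposition~\ref{prop:ram}. Part (2) follows from Lemmas~\ref{lem:types} and~\ref{lem:five}, Equation~\eqref{eq:sides} and Corollary~\ref{cor:star}. Part (4) is Corollary~\ref{cor:real}.
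\end{proof}

\end{document}
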